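\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CP{\mathbb{CP}}
\def\cM{\mathcal M}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Phantom bundles and Ganea fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compare the Lusternik--Schnirelmann category of a simply connected space of finite type with the categories of its skeleta and of its localizations. For $m\geq 2$ and $1\leq r\leq m$, we construct a Mislin genus of rational category $r$ which contains spaces of each category $m,m+1,\dots,m+r$, all of whose skeleta have category at most $m$. No larger value is possible. The case $r=m$ solves Roitberg's problem of finding two spaces of the same genus with categories $m$ and $2m$, and shows that Hardie's bound for the category of an infinite complex is attained. Both facts were known for $m=1$.
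\end{abstract}

\maketitle

Spaces are compactly generated, well pointed and of the homotopy type of CW-complexes. A simply connected space of finite type is always given a CW-structure with finite skeleta and one-point $1$-skeleton. The Lusternik--Schnirelmann category is normalized by $\cat(\ast)=0$.

\medskip
Let $X$ be simply connected of finite type. Three families of approximations of $X$ are involved in this paper:
\begin{enumerate}
\item the Ganea fibrations $G_k(X)\to X$, which admit a section exactly when $\cat X\leq k$;
\item the skeleta of $X$, and the Postnikov sections that they determine;
\item the localizations $X_{(p)}$ and the rationalization $X_\Q$. The \emph{Mislin genus} of $X$ consists of the simply connected spaces $X'$ of finite type such that $X'_{(p)}\simeq X_{(p)}$ for every prime $p$.
\end{enumerate}

\smallskip
A section of $G_m(X)\to X$ can be restricted to each skeleton and localized at each prime. In the other direction, sections given on all the skeleta, or at all the primes, need not be compatible. Ganea \cite{Gan71} asked whether $\cat X\leq m$ as soon as all the skeleta have category at most $m$, and Hardie \cite{Har73} proved that $\cat X\leq 2m$. McGibbon \cite{McG94} asked whether the category is constant on a genus. If all the $X_{(p)}$ have category at most $m$, then $\cat X\leq 2m+1$ by a theorem of Cornea \cite{Cor95}, and this bound was later lowered to $2m$; see the accounts in \cite{Roi01} and \cite{CV}.

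Roitberg \cite{Roi00} answered both questions in the negative, with a space of category $2$ which has the genus and the Postnikov sections of a suspension. He then looked for two spaces of the same genus with categories $m$ and $2m$, for each $m$. Products of his example do not provide them, because its square has category $3$ \cite{Roi01}. We know of no earlier solution for any $m\geq 2$, and of no earlier example in which the categories differ by more than one. We prove the following results.

\begin{theorem}\label{thm:main}
Let $m\geq 2$ and $1\leq r\leq m$. There exist simply connected spaces of finite type $Z_0,\dots,Z_r$ such that:
\begin{enumerate}
\item they belong to one Mislin genus and have the same Postnikov sections;
\item all their skeleta and localizations have category at most $m$, and their rationalization has category $r$;
\item $\cat Z_s=m+s$ for $0\leq s\leq r$.
\end{enumerate}
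\end{theorem}

For $r=m$, the pair $Z_0$, $Z_m$ solves Roitberg's problem, and $Z_m$ attains Hardie's bound. The case $m=1$, which our construction does not cover, is Roitberg's example. The range of values in Theorem~\ref{thm:main} is the largest possible for every $r$.

\begin{theorem}\label{thm:upper}
Let $X$ be simply connected of finite type, with $\cat X_\Q\leq r$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] every skeleton of $X$ has category at most $m$;
\item[(ii)] $\cat X_{(p)}\leq m$ for every prime $p$.
\end{enumerate}
Then $\cat X\leq m+r$.
\end{theorem}

Refinements of Cornea's estimate were obtained by Costoya and Viruel \cite{CV}, and we claim no novelty for case (ii). We prove the two cases together. Thus, if $m\geq 2$ is the least category in a genus and $r\geq 1$ is its rational category, the categories in that genus lie between $m$ and $m+r$, and for a suitable genus all these values occur.

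\medskip
We share the theme of incompatible sections with Kahl, Scheerer, Tanr\'e and Vandembroucq \cite{KSTV}, who compare Ganea spaces with truncated realizations of resolutions. Their main tool, a variant of a theorem of Libman \cite{Lib03}, produces one section from contractions given separately on the rows of a bifacial space. The coordinates of the truncated realization are used to absorb the incompatibility between the rows. Here the skeleta, or the primes, play a role similar to that of the rows. An analogous rectification statement is Theorem~\ref{thm:rect}, proved in an Appendix, and it costs $r$ stages of the Ganea filtration. Our examples are realizations of one-dimensional facial spaces whose two terms have category $m$. Their face operators are chosen so that none of these $r$ stages can be saved.

The examples rely on a phantom map which is trivial at each prime and is detected by Miller's theorem. This device is due to Zabrodsky \cite{Zab87} and was used by Roitberg as an attaching map. We use it as the clutching function of a vector bundle. Attaching a cone raises the category by at most one, whereas the top Chern class of a bundle can double the height of the tautological class on a projective bundle.

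\smallskip
The paper is organized as follows.

\tableofcontents

\section{Ganea fibrations and localization}\label{sec:prelim}

\subsection{Ganea fibrations}
Let $Y$ be path-connected. We take for $G_k(Y)$ the space of formal sums
$$t_0\gamma_0+\dots+t_k\gamma_k,\qquad (t_0,\dots,t_k)\in\Delta^k,$$
where the $\gamma_i$ are paths from the base point to a common end point, and $\gamma_i$ is omitted when $t_i=0$. It carries Milnor's join topology. The end point defines the Ganea fibration $G_k(Y)\to Y$, whose fiber is the $(k+1)$-fold join of $\Omega Y$. The construction is natural in $Y$, and $G_k(Y)\subset G_{k+1}(Y)$.

For a map $h\colon A\to Y$ with $A$ paracompact, we write $\cat h\leq k$ if $A$ is covered by $k+1$ open sets on which $h$ is null-homotopic. This holds if and only if $h$ lifts to $G_k(Y)$. We use freely the elementary properties of the category \cite{CLOT}. It is at least the cup-length, and it is at most $k$ for a space built from a point by attaching $k$ successive cones. It does not increase on passing to a retract or to a localization of a simply connected space, and the category of a wedge is the maximum of those of the summands. We also need three standard facts.

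\begin{enumerate}
\item[(G1)] The space $G_k(Y)$ is the $k$-th stage of the classifying space of $\Omega Y$. In particular, $G_k(\CP^\infty)\to\CP^\infty$ is equivalent to the inclusion of $\CP^k$.
\item[(G2)] If $Y$ is simply connected of finite type and $k\geq 1$, then so is $G_k(Y)$, and $G_k$ commutes with the localizations of $Y$.
\item[(G3)] Let $m\geq 1$ and let $Y$ be simply connected of finite type. Suppose that, for each $n$, there is an $n$-connected map to $Y$ from a simply connected space of category at most $m$. Then every skeleton of $Y$ has category at most $m$.
\end{enumerate}

For (G3), observe that the $n$-skeleton $A$ of $Y$ has an $n$-connected map to a simply connected space $Y'$ with $\cat Y'\leq m$. The induced map between the fibers of $G_m(A)$ and $G_m(Y')$ is $(n-1+2m)$-connected. Since $\dim A\leq n$, the section of $G_m(Y')$ pulled back to $A$ lifts to $G_m(A)$.

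\subsection{Localization}
For a nilpotent space $N$ and a set of primes $P$, we denote by $N_P$ the $P$-localization. We write $N[1/2]$ when $P$ is the set of odd primes. Let $A$ be a finite connected complex and $Y$ a simply connected space of finite type. The next three facts can be found in \cite[Chapter II]{HMR}.

\begin{enumerate}
\item[(L1)] Each component $N$ of the pointed mapping space $\Map_*(A,Y)$ is nilpotent with finitely generated homotopy groups. The corresponding component of $\Map_*(A,Y_P)$ is $N_P$.
\item[(L2)] The map $[A,Y]\to[A,Y_\Q]$ is finite-to-one. The map $[A,Y]\to\prod_p[A,Y_{(p)}]$ is injective, and its image consists of the families whose members all have the same image in $[A,Y_\Q]$.
\item[(L3)] A connected nilpotent space $N$ is the homotopy pullback of $N_{(2)}$ and $N[1/2]$ over $N_\Q$. Hence there is a natural fibration sequence
$$\Omega N_{(2)}\times\Omega N[1/2]\longrightarrow\Omega N_\Q\stackrel{\partial}{\longrightarrow}N\longrightarrow N_{(2)}\times N[1/2],$$
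whose first map is $(\alpha,\beta)\mapsto\alpha\beta^{-1}$.
\end{enumerate}

The following consequence of Miller's theorem is in the spirit of \cite{Zab87}.

\begin{lemma}\label{lem:miller}
Let $Y$ be a simply connected finite complex, $N$ a component of $\Map_*(A,Y)$ and $P$ a non-empty set of primes. Then every pointed map $\CP^\infty\to\Omega N_P$ is zero in reduced rational homology.
\end{lemma}

\begin{proof}
Call a space $W$ \emph{null} if the inclusion of the constant maps $W\to\Map(B(\Q/\Z),W)$ is a weak equivalence. Since $\Q/\Z$ is locally finite, every finite-dimensional complex is null \cite[Theorem A]{Mil84}. This applies to $Y_P$, which has the homotopy type of a finite-dimensional complex. Null spaces are closed under homotopy limits and under passage to a component. By (L1), the base component $W$ of $\Omega N_P$ is therefore null.

Zabrodsky's lemma \cite[Section 9]{Mil84} says that, for a principal fibration with connected base, every map from the total space to $W$ factors up to homotopy through the base, provided that $W\to\Map(\text{fiber},W)$ is a weak equivalence. We apply it to
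$$B(\Q/\Z)\longrightarrow\CP^\infty\longrightarrow K(\Q,2).$$
Thus our map factors through $K(\Q,2)$. The reduced integral homology groups of $K(\Q,2)$ are divisible. Those of $W$ are finitely generated $\Z_P$-modules and have no non-zero divisible subgroup. So the map is zero in reduced integral homology, and hence in reduced rational homology.
\end{proof}

\section{The $U(m)$-manifold $F$}\label{sec:F}

From here to the proof of Theorem~\ref{thm:hard}, the integers $m\geq 2$ and $1\leq r\leq m$ are fixed.

Let $S^1$ act on $\C^{m+1}$ by scalar multiplication and on $\C^{r+1}$ with weights $(2,1,\dots,1)$. The diagonal action on the product of the unit spheres is free, and
$$M=(S^{2m+1}\times S^{2r+1})/S^1$$
is a closed simply connected manifold of dimension $n=2m+2r+1$. Let $x\in H^2(M;\Z)$ be the class of the principal circle bundle. The first projection makes $M$ an $S^{2r+1}$-bundle over $\CP^m$, with Euler class $\pm 2x^{r+1}$.

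The group $U(m)$ acts on the last $m$ coordinates of $\C^{m+1}$, and therefore on $M$. It fixes pointwise the fiber over $[1:0:\dots:0]$. Choose two distinct points $\ast$ and $\infty$ in this fiber. We define $F$ as the complement in $M$ of a small invariant open ball around $\infty$. It is a compact $U(m)$-manifold with fixed base point $\ast$. We still write $x$ for the restriction of $x$ to $F$.

\begin{proposition}\label{prop:F}
\begin{enumerate}
\item The space $F$ is homotopy equivalent to a complex built from a point by attaching $m$ successive cones, and $x^m\neq 0$ in $H^{2m}(F;\Z/2)$.
\item The space $F$ is rationally equivalent to a complex built from a point by attaching $r$ successive cones, and $x^r\neq 0$ in $H^{2r}(F;\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $F$ is simply connected and the pair $(M,F)$ is $(n-1)$-connected. The inclusion is a homology isomorphism in degrees less than $n$, and $F$ has no homology in the other degrees. Suppose that $W$ is a simply connected complex of dimension less than $n$, and that $W\to M$ is a homology isomorphism in degrees less than $n$. Then this map lifts to a homotopy equivalence $W\to F$. The same argument applies rationally.

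(1) The part of $M$ over $\CP^i$ is obtained from the part over $\CP^{i-1}$ by attaching $D^{2i}\times S^{2r+1}$. This amounts to attaching a cell $a_i$ of dimension $2i$, and then a cell $b_i$ of dimension $2i+2r+1$. After cellular approximation:
\begin{itemize}
\item $a_i$ is attached to cells $a_l$ with $l<i$ and cells $b_l$ with $l\leq i-r-1\leq i-2$;
\item $b_i$ is attached to cells $a_l$ with $l\leq i$ and cells $b_l$ with $l<i$.
\end{itemize}
Let $W_i$ be the union of $a_0,\dots,a_i$ and $b_0,\dots,b_{i-1}$. Then $W_0$ is a point, and $W_i$ is obtained from $W_{i-1}$ by attaching a cone on a wedge of two spheres. The complex $W_m$ has dimension $n-2$ and contains all the cells of $M$ except the top one, so $W_m\simeq F$. The Euler class vanishes modulo $2$, so the Gysin sequence gives $x^m\neq 0$ in $H^{2m}(M;\Z/2)$. Since $2m<n-1$, the same holds in $F$.

(2) A Sullivan model of $M$ is $\Lambda(x,y,z)$, with $dy=x^{m+1}$ and $dz=2x^{r+1}$. The element $y-\frac12x^{m-r}z$ is a cocycle, so $M$ is rationally equivalent to $\CP^r\times S^{2m+1}$. By the first paragraph, $F$ is rationally equivalent to
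$$(\CP^r\times\ast)\cup(\CP^{r-1}\times S^{2m+1}).$$
In this complex $x^r\neq 0$. The subcomplexes $(\CP^i\times\ast)\cup(\CP^{i-1}\times S^{2m+1})$, for $1\leq i\leq r$, exhibit it as built from a point by $r$ successive cones.
\end{proof}

\section{The facial space of a map $K\to U(m)$}\label{sec:facial}

Let $K$ be a connected complex and $\varphi\colon K\to U(m)$ a pointed map. We write $K_+\wedge F=(K\times F)/(K\times\ast)$, and consider the two maps
$$d_0,d_1\colon K_+\wedge F\longrightarrow F,\qquad d_0(k,f)=f,\quad d_1(k,f)=\varphi(k)f.$$
Regard $d_0$ and $d_1$ as taking their values in the first and second summands of $F\vee F$. They are then the face operators of a one-dimensional facial space, in the sense of \cite{KSTV}. Its realization is the reduced double mapping cylinder
$$X(\varphi)=F\cup_{d_0}\big((K_+\wedge F)\wedge I_+\big)\cup_{d_1}F.$$
This space is simply connected, and it is of finite type if $K$ has finite skeleta. Its homotopy type depends only on the homotopy class of $\varphi$.

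Equivalently, let $\xi_\varphi$ be the vector bundle of rank $m$ with clutching function $\varphi$ over the unreduced suspension $SK$. Let $F(\varphi)\to SK$ be the associated bundle with fiber $F$. Then $X(\varphi)$ is obtained from $F(\varphi)$ by collapsing the section defined by $\ast$. For the constant map, we get $SK_+\wedge F$.

We identify $F$ with the target of $d_1$ in $X(\varphi)$. The quotient $X(\varphi)/F$ is the mapping cone of $d_0$. Since $d_0$ has a section with cofiber $K\wedge F$, this quotient is equivalent to $\Sigma(K\wedge F)$, which is $3$-connected. Hence $x$ extends uniquely to a class $x\in H^2(X(\varphi);\Z)$.

Set
$$Y=\CP^{m+r-1}\simeq G_{m+r-1}(\CP^\infty).$$
A pointed map $g\colon F\to Y$ is called \emph{admissible} if its composite with $Y\subset\CP^\infty$ classifies $x$. We denote by $\cM_g$ the component of $g$ in $\Map_*(F,Y)$, with base point $g$. The \emph{orbit map} of $g$ is
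$$o_g\colon U(m)\longrightarrow\cM_g,\qquad o_g(u)=g\circ u.$$

\begin{lemma}\label{lem:orbit}
An admissible map $g$ extends to $X(\varphi)$ if and only if $o_g\circ\varphi$ is null-homotopic. In particular, if $\cat X(\varphi)<m+r$, then $o_g\circ\varphi$ is null-homotopic for some admissible $g$.
\end{lemma}

\begin{proof}
An extension of $g$ consists of a pointed map $g_0\colon F\to Y$ and a pointed homotopy $g_0\circ d_0\simeq g\circ d_1$. By adjunction, this is a free homotopy from the constant map $K\to\{g_0\}$ to $o_g\circ\varphi$. A freely null-homotopic map into a path-connected space is also null-homotopic as a pointed map. This proves the first assertion.

If $\cat X(\varphi)<m+r$, the map $X(\varphi)\to\CP^\infty$ classifying $x$ lifts to $G_{m+r-1}(\CP^\infty)$. By (G1), it deforms into $Y$. The restriction to $F$ of the resulting map is admissible and extends to $X(\varphi)$.
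\end{proof}

\section{The orbit map is rationally essential}\label{sec:order}

Put $S=S^{2m-1}$, and let $j\colon S\to U(m)$ represent a generator of $\pi_{2m-1}U(m)\cong\Z$. By Bott's theorem, the top Chern class $c_m(\xi_j)$ is $\pm(m-1)!$ times a generator $t$ of $H^{2m}(S^{2m};\Z)$. We only use that it is non-zero.

\begin{proposition}\label{prop:order}
For every admissible $g$, the class of $o_g\circ j$ has infinite order in $\pi_{2m-1}(\cM_g)$.
\end{proposition}

\begin{proof}
Let $\psi\colon S\to U(m)$ represent a non-zero multiple of $j$. Then $\xi=\xi_\psi$ has $c_m(\xi)=e\,t$ with $e\neq 0$. We must show that $o_g\circ\psi$ is essential.

Let $P$ be the projective bundle of $\C\oplus\xi$ over $S^{2m}$, and let $x$ be its tautological class. The group $H^*(P;\Z)$ is free on the elements $x^i$ and $tx^i$, for $0\leq i\leq m$, and $x^{m+1}=\pm e\,tx$. Since $1\leq r\leq m$, the class
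$$x^{m+r}=\pm e\,tx^r$$
has infinite order.

Let $M(\psi)\to S^{2m}$ be the bundle with fiber $M$ associated to $\xi$. It is an $S^{2r+1}$-bundle over $P$, with Euler class $\pm 2x^{r+1}$. By the Gysin sequence, the kernel of $H^{2m+2r}(P;\Z)\to H^{2m+2r}(M(\psi);\Z)$ is
$$2x^{r+1}\cdot H^{2m-2}(P;\Z)=2\Z\cdot x^{m+r}.$$
It does not contain $x^{m+r}$. Hence $x^{m+r}\neq 0$ in $M(\psi)$.

The space $F(\psi)$ is the complement in $M(\psi)$ of a tubular neighbourhood of the section defined by $\infty$, which has codimension $2m+2r+1$. The restriction to $F(\psi)$ is therefore injective in degree $2m+2r$. So $x^{m+r}\neq 0$ in $F(\psi)$.

Suppose that $o_g\circ\psi$ is null-homotopic. By Lemma~\ref{lem:orbit}, the map $g$ extends to $X(\psi)$, and thus to $F(\psi)$. Since $2m\geq 4$, the restriction $H^2(F(\psi);\Z)\to H^2(F;\Z)$ is injective. The extension therefore pulls the generator of $H^2(Y;\Z)$ back to $x$. As $Y=\CP^{m+r-1}$, this gives $x^{m+r}=0$ in $F(\psi)$, a contradiction.
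\end{proof}

\section{First part of Theorem \ref{thm:main}: the skeleta and the localizations}\label{sec:easy}

We now take $K=\CP^\infty$. Since $m\geq 2$, the sphere $S$ is simply connected and $\Omega S_\Q=K(\Q,2m-2)$. Let $\kappa\colon\CP^\infty\to\Omega S_\Q$ classify the $(m-1)$-st power of the generator of $H^2(\CP^\infty;\Z)$. Using the map $\partial$ of (L3), we define
$$\phi\colon\ \CP^\infty\stackrel{\kappa}{\longrightarrow}\Omega S_\Q\stackrel{\partial}{\longrightarrow}S\stackrel{j}{\longrightarrow}U(m).$$
We denote by $X(\ast)$ the space associated to the constant map $\CP^\infty\to U(m)$.

\begin{theorem}\label{thm:easy}
\begin{enumerate}
\item One has $\cat X(\ast)=m$ and $\cat X(\ast)_\Q=r$.
\item The spaces $X(\phi)$ and $X(\ast)$ are in the same Mislin genus.
\item For each $n$, there is a simply connected space of category $m$ with $n$-connected maps to both $X(\phi)$ and $X(\ast)$.
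\end{enumerate}
\end{theorem}

\begin{proof}
(1) For any connected complex $K$, the functor $SK_+\wedge-$ preserves mapping cones, rational equivalences and the one-point space. Moreover $F$ is a retract of $SK_+\wedge F$. By Proposition~\ref{prop:F}, the space $SK_+\wedge F$ has category $m$ and rational category $r$.

(2) By (L3), the map $\partial$ becomes null-homotopic in $S_{(2)}$ and in $S[1/2]$, hence in every $S_{(p)}$. So $\phi$ becomes null-homotopic in every $U(m)_{(p)}$.

Let $\ell\colon F\to F_{(p)}$ be the localization. The map $U(m)\to\Map_*(F,F_{(p)})$, $u\mapsto\ell\circ u$, takes its values in a component which is $p$-local by (L1). It therefore factors through $U(m)_{(p)}$, and its composite with $\phi$ is null-homotopic. This means that $\ell\circ d_1\simeq\ell\circ d_0$. Localization commutes with homotopy pushouts of simply connected spaces, so $X(\phi)_{(p)}\simeq X(\ast)_{(p)}$.

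(3) The restriction of $\partial\circ\kappa$ to the finite complex $\CP^k$ is null-homotopic at every prime, hence null-homotopic by (L2). Thus
$$X(\phi|_{\CP^k})\simeq (S\CP^k)_+\wedge F.$$
This space has category $m$, by the proof of (1). It maps to $X(\phi)$ and to $X(\ast)$, and the connectivity of these maps tends to infinity with $k$.
\end{proof}

\section{Second part of Theorem \ref{thm:main}: the inequality $\cat X(\phi)\geq m+r$}\label{sec:hard}

The bundle $\xi_\phi$ has no non-zero Chern class, and the class $x^{m+r}$ vanishes in $X(\phi)$. Nevertheless, the obstruction computed in Section~\ref{sec:order} survives.

\begin{theorem}\label{thm:hard}
One has $\cat X(\phi)\geq m+r$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:orbit}, there is an admissible $g$ such that $o_g\circ\phi$ is null-homotopic. Put $N=\cM_g$, which is nilpotent by (L1), and put $\omega=o_g\circ j\colon S\to N$. Consider the composite
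$$\theta\colon\ \CP^\infty\stackrel{\kappa}{\longrightarrow}\Omega S_\Q\xrightarrow{\ \Omega\omega_\Q\ }\Omega N_\Q.$$
The naturality of $\partial$ gives
$$\partial\circ\theta\simeq\omega\circ\partial\circ\kappa=o_g\circ\phi\simeq\ast.$$
By the exactness of (L3), we have $\theta\simeq\alpha\beta^{-1}$, where $\alpha$ factors through $\Omega N_{(2)}$ and $\beta$ factors through $\Omega N[1/2]$. Lemma~\ref{lem:miller} shows that $\alpha$ and $\beta$ are zero in reduced rational homology. The same is then true of $\theta$.

On the other hand, Proposition~\ref{prop:order} shows that $\Omega\omega_\Q$ is non-zero on $\pi_{2m-2}$. The rational Hurewicz map of a loop space is injective, so $\Omega\omega_\Q$ is non-zero on $H_{2m-2}(-;\Q)$. The map $\kappa$ is surjective on $H_{2m-2}(-;\Q)$. Hence $\theta$ is non-zero in rational homology of degree $2m-2>0$, a contradiction.
\end{proof}

We can now finish, using Theorem~\ref{thm:upper}, whose proof does not depend on Sections \ref{sec:F}--\ref{sec:hard}.

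\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\leq s\leq r$, let $A_s$ and $B_s$ be the spaces $X(\ast)$ and $X(\phi)$ constructed with the parameters $(m,s)$. By Theorem~\ref{thm:easy}, we have $\cat A_s=m$, and $B_s$ has the same localizations as $A_s$ and rational category $s$. Theorem~\ref{thm:hard} gives $\cat B_s\geq m+s$, and Theorem~\ref{thm:upper}(ii) gives the reverse inequality.

Set $Z_0=A_1\vee\dots\vee A_r$. For $s\geq 1$, let $Z_s$ be the wedge obtained from $Z_0$ by replacing $A_s$ with $B_s$. Then $\cat Z_s=m+s$. All the $Z_s$ are in the genus of $Z_0$, so their localizations have category at most $m$ and their rational category is $r$. By Theorem~\ref{thm:easy}(3), for each $n$ there is one simply connected space of category $m$ with an $n$-connected map to every $Z_s$. Therefore the $Z_s$ have the same Postnikov sections, and their skeleta have category at most $m$ by (G3).
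\end{proof}

\begin{remark}
When $r=m$, one may replace $F$ with $\CP^m$, based at $[1:0:\dots:0]$. Proposition~\ref{prop:F} is then clear, and the proof of Proposition~\ref{prop:order} only needs $x^{2m}\neq 0$ in $H^*(P;\Z)$. This gives the simplest solution of Roitberg's problem. The space of category $m$ is $(S\CP^\infty)_+\wedge\CP^m$. The space of category $2m$ is the projective bundle of $\C\oplus\xi_\phi$, with the section defined by the summand $\C$ collapsed to a point.
\end{remark}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The proof rests on the next result. It says that two lifts to the $m$-th Ganea space become compatible $r$ stages higher.

\begin{theorem}\label{thm:rect}
Let $Y$ be simply connected and $B$ path-connected. Let $A$ be paracompact, and consider maps $A\stackrel{g}{\to}B\stackrel{h}{\to}Y$ with $\cat g\leq r$. If $\sigma,\sigma'\colon B\to G_m(Y)$ are two lifts of $h$, then $\sigma\circ g$ and $\sigma'\circ g$ are homotopic over $Y$ as maps to $G_{m+r}(Y)$.
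\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If $m=0$, either hypothesis implies that $X$ is contractible. So let $m\geq 1$. Write $G=G_{m+r}(X)$ and let $q\colon G\to X$ be the Ganea fibration. By (G2), the space $G$ is simply connected of finite type, and $G_\Q\simeq G_{m+r}(X_\Q)$. For $k\geq 2$, let $A_k$ be the $k$-skeleton of $X$, and put $B_k=(A_{k+1})_\Q$.

We first show that the natural map $A_k\to B_k$ has category at most $r$. We may replace $A_k$ with a homotopy equivalent finite polyhedron of dimension at most $k$. Since $\cat X_\Q\leq r$, it is covered by $r+1$ open sets which map null-homotopically to $X_\Q$. These sets are polyhedra of dimension at most $k$, and $B_k\to X_\Q$ is $(k+1)$-connected. So they already map null-homotopically to $B_k$.

Say that a class in $[A_k,G_\Q]$ is \emph{distinguished} if it is represented by a composite
$$A_k\longrightarrow B_k\stackrel{\sigma}{\longrightarrow}G_m(X_\Q)\subset G_{m+r}(X_\Q),$$
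where $\sigma$ is a lift of $B_k\to X_\Q$. By Theorem~\ref{thm:rect}, there is at most one distinguished class. We now construct classes $t_k\in[A_k,G]$ such that $t_{k+1}$ restricts to $t_k$, and $q\circ t_k$ is the class of the inclusion.

\smallskip
\emph{Case} (i). For each $l$, choose a lift $s_l\colon A_l\to G_m(X)$ of the inclusion. Let $T_k\subset[A_k,G]$ be the set of the classes of the restrictions $s_l|_{A_k}$, for $l\geq k+1$. Each of them has a distinguished rationalization, so all of them have the same rationalization. By (L2), the non-empty set $T_k$ is finite. Restriction sends $T_{k+1}$ into $T_k$. An inverse sequence of non-empty finite sets has a non-empty limit, which provides the classes $t_k$.

\smallskip
\emph{Case} (ii). For each prime $p$, choose a section of $G_m(X_{(p)})\to X_{(p)}$. It determines classes $t_{k,p}\in[A_k,G_{(p)}]$, whose rationalizations are distinguished and hence independent of $p$. By (L2), there is a unique $t_k\in[A_k,G]$ which localizes to $t_{k,p}$ for all $p$. The uniqueness shows that $t_{k+1}$ restricts to $t_k$. Applied to $[A_k,X]$, it shows that $q\circ t_k$ is the class of the inclusion.

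\smallskip
In both cases, the homotopy extension property gives a map $t\colon X\to G$ which represents $t_k$ on each $A_k$. The composite $q\circ t$ induces the identity on the homotopy groups, so it is a homotopy equivalence. Composing $t$ with its inverse, we obtain a homotopy section of $q$. Thus $\cat X\leq m+r$.
\end{proof}

\section{Open questions}

The spaces of Theorem~\ref{thm:main} are necessarily infinite-dimensional when $s\geq 1$, since they have larger category than all their skeleta. Our construction says nothing about the genus of a finite complex.

The space $X(\ast)$ is built by $m$ cones, while $X(\phi)$ needs at least $m+r$. Hence the cone length also varies by a factor of at least two inside a genus. Is the cone length of $X(\phi)$ equal to $m+r$?

Costoya and Viruel \cite{CV} bound Ganea's inductive cocategory of a space in terms of that of its localizations. Our examples have no evident dual. Does some genus contain spaces of inductive cocategory $m$ and $2m$, for each $m$?

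\section{Appendix: Proof of Theorem \ref{thm:rect}}

We use the join coordinates of Section~\ref{sec:prelim}. Let $U_0,\dots,U_r$ be an open cover of $A$ such that $g$ is null-homotopic on each $U_i$. Let $\rho_0,\dots,\rho_r$ be a partition of unity with the support of $\rho_i$ contained in $U_i$. The set $U_0$ is used to compare the two lifts, and the other sets provide the $r$ new coordinates.

\smallskip
\emph{Comparison over $U_0$.} Choose a homotopy $H\colon U_0\times I\to B$ from $g|_{U_0}$ to a constant map with value $b$. The maps $\sigma\circ H$ and $\sigma'\circ H$ are two lifts of $h\circ H$. On $U_0\times\{1\}$ they are constant, with values $\sigma(b)$ and $\sigma'(b)$. These two points are joined by a path in the fiber of $G_m(Y)\to Y$, because this fiber is a join of copies of the path-connected space $\Omega Y$. By homotopy lifting, the two lifts are also homotopic over $Y$ on $U_0\times\{0\}$. We obtain a homotopy over $Y$
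$$L_u\colon U_0\to G_m(Y),\qquad L_0=\sigma\circ g|_{U_0},\quad L_1=\sigma'\circ g|_{U_0}.$$

\smallskip
\emph{The new coordinates.} For $1\leq i\leq r$, a null-homotopy of $h\circ g$ on $U_i$ gives a path $\gamma_i(a)$ from the base point of $Y$ to $h(g(a))$, depending continuously on $a\in U_i$. Put
$$\Phi_u(a)=\rho_0(a)L_u(a)+\sum_{i=1}^r\rho_i(a)\gamma_i(a)\ \in\ G_{m+r}(Y).$$
Here $L_u(a)$ occupies the join coordinates $0,\dots,m$, and $\gamma_i(a)$ occupies the coordinate $m+i$. Each term is defined on a neighbourhood of the support of its coefficient. So $\Phi_u$ is a continuous homotopy over $Y$, defined on the whole of $A$.

\smallskip
\emph{Conclusion.} The formula
$$\big(1-v+v\rho_0(a)\big)\,\sigma(g(a))+v\sum_{i=1}^r\rho_i(a)\gamma_i(a),\qquad v\in I,$$
defines a homotopy over $Y$ from $\sigma\circ g$ to $\Phi_0$. The same formula with $\sigma'$ joins $\sigma'\circ g$ to $\Phi_1$. Therefore
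$$\sigma\circ g\simeq\Phi_0\simeq\Phi_1\simeq\sigma'\circ g$$
over $Y$, as maps to $G_{m+r}(Y)$. \hfill$\Box$

\end{document}
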